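\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\inr}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def \proof {\noindent {\bf Proof.}\ \ }
\def \endproof {{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Euclidean balls in subgaussian coordinate projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mendelson showed that if a convex, symmetric, subgaussian class of functions satisfies an oscillation condition, then a typical coordinate projection of the class, restricted to a set of coordinates of the critical size, lies between a cube and a Euclidean ball. We show that under the same assumptions it lies between two Euclidean balls, and we find the optimal dependence of the distortion on the oscillation parameter.

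We also identify the parameter that governs the problem when no oscillation condition is assumed, and prove an isomorphic Dvoretzky theorem for arbitrary isotropic subgaussian vectors in spaces of finite cotype.
\end{abstract}

\section{Introduction}

Let $T\subset\R^n$ be a convex body (always centrally symmetric), let $h_T(x)=\sup_{t\in T}\inr{t,x}$, and let $G$ be a standard gaussian vector. Set
$$
\ell_*(T)=\E h_T(G),\qquad d_T=\sup_{t\in T}|t|,\qquad k_T^*=(\ell_*(T)/d_T)^2,
$$
where $|\cdot|$ is the Euclidean norm. By Milman's form of Dvoretzky's Theorem \cite{Mil}, a gaussian matrix with $N\le ck_T^*$ rows typically maps $T$ onto a set that is equivalent to $\ell_*(T)B_2^N$. We ask what remains of this when the rows are only isotropic and subgaussian, with no independence or concentration within a row.

The natural setting is a class $F$ of functions on a probability space $(\Omega,\mu)$. For an independent sample $\sigma=(X_i)_{i=1}^N$ drawn from $\mu$ and for $I\subset\{1,\dots,N\}$, put
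$$
V=P_\sigma F=\{(f(X_i))_{i=1}^N:f\in F\},\qquad Q_IV=\{(f(X_i))_{i\in I}:f\in F\}.
$$
If $F=\{\inr{t,\cdot}:t\in T\}$, then $Q_IV=\Gamma_IT$, where $\Gamma_I$ is the matrix with rows $(X_i)_{i\in I}$. All our classes are convex and centrally symmetric.

\begin{Definition}
Let $\|f\|_{\psi_2}=\inf\{c>0:\E\exp(f^2/c^2)\le2\}$. The class $F$ is $L$-subgaussian if $\|f\|_{\psi_2}\le L\|f\|_{L_2}$ on its linear span. A random vector $X$ in $\R^n$ is $L$-subgaussian if this holds for all linear functionals of $X$, and isotropic if $\E XX^\top=\Id$.
\end{Definition}

Let $(G_f)_{f\in F}$ be the centred gaussian process whose covariance is the inner product of $L_2(\mu)$. Write $\ell_*(F)=\E\sup_{f\in F}G_f$, $d_F=\sup_{f\in F}\|f\|_{L_2}$, $k_F^*=(\ell_*(F)/d_F)^2$, and
$$
\phi(r)=\E\sup\{G_f: f\in F,\ \|f\|_{L_2}\le r\}.
$$
We assume that $0<\ell_*(F)<\infty$ and adopt the usual separability conventions.

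Using a theorem of Rudelson and Vershynin \cite{RV}, Mendelson \cite[Theorem A]{Men} proved the following. If $F$ is $L$-subgaussian, $\phi(\alpha d_F)\le\ell_*(F)/4$ and $N\ge c_1k_F^*$, then with probability at least $1-2\exp(-c_2k_F^*)$ some $I$ with $|I|\ge c_3k_F^*$ satisfies
\begin{equation}\label{eq:cube}
c_4\frac{\ell_*(F)}{\sqrt{|I|}}B_\infty^I\subset Q_IV\subset c_5\ell_*(F)B_2^I ,
\end{equation}
with constants depending on $L$ and $\alpha$. The inner cube has inradius only of order $\ell_*(F)/\sqrt{|I|}$, and a second random matrix is applied in \cite{Men} to obtain a Euclidean ball. The later general Dvoretzky--Milman ensembles of Mendelson \cite{Men2} and of Bartl and Mendelson \cite{BM} are also products of two matrices. The results we know for a single matrix assume more about its rows, such as independent coordinates, convex concentration or log-concavity; see \cite{MTJ,ALSS} and the references there.

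Our main result is that the ball is already present in $Q_IV$.

\vskip0.4cm
\noindent{\bf Theorem A.} Given $L\ge1$ and $0<\delta<1$, there are positive constants $c_1,\dots,c_4$, depending only on $L$ and $\delta$, with the following property. Let $F$ be $L$-subgaussian, and suppose that $\phi(\alpha d_F)\le(1-\delta)\ell_*(F)$ for some $0<\alpha<1$. Let $N\ge1$ and $k=\min\{N,k_F^*\}$. Then with probability at least $1-2\exp(-c_1k)$ there is $I\subset\{1,\dots,N\}$ with $|I|\ge c_2k$ and
$$
c_3\frac{\ell_*(F)}{\sqrt{\log(2/\alpha)}}\,B_2^I\subset Q_IV\subset c_4\ell_*(F)B_2^I .
$$
\vskip0.3cm

The case $\delta=3/4$ implies \eqref{eq:cube}. For fixed $L$ and $\alpha$, it reduces the bound on the distance to the ball from order $\sqrt{k_F^*}$ to a constant. The size of $I$ and the probability no longer depend on $\alpha$, and we show that the factor $\sqrt{\log(2/\alpha)}$ is optimal.

Theorem A is derived from a result that has no regularity assumption. Call $\tilde F$ a \emph{copy} of $F$ if it is the image of $F$ under a linear isometry of its span into $L_2$ of some probability space. For a compact, finite dimensional class $F$ and $L\ge2$, let
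$$
e_L(F)=\inf\Big\{\big\|\sup_{f\in\tilde F}f\big\|_{L_2}:\ \tilde F\text{ is an $L$-subgaussian copy of }F\Big\}.
$$
Like $\ell_*(F)$, this smallest envelope depends only on the Euclidean geometry of $F$.

\vskip0.4cm
\noindent{\bf Theorem B.} Let $F$ be compact and finite dimensional.
\begin{enumerate}
\item Given $L\ge1$, there are $\Lambda\ge2$ and $c_1,\dots,c_4>0$, depending only on $L$, with the following property. If $F$ is $L$-subgaussian and $k=\min\{N,(e_\Lambda(F)/d_F)^2\}$, then with probability at least $1-2\exp(-c_1k)$ there is $I$ with $|I|\ge c_2k$ and
$$
c_3e_\Lambda(F)B_2^I\subset Q_IV\subset c_4\ell_*(F)B_2^I .
$$
\item For every $L\ge2$, $F$ has an $L$-subgaussian copy $\tilde F$ such that for all $N$ and all $\gamma,u>0$, the probability that $ue_L(F)B_2^I\subset Q_IP_\sigma\tilde F$ for some $I$ with $|I|\ge\gamma N$ is at most $2/(\gamma u^2)$.
\end{enumerate}

Thus a family of classes satisfies an isomorphic Dvoretzky theorem of this kind in all of its subgaussian copies precisely when $e_L(F)\ge c(L)\ell_*(F)$ for every $L\ge 2$. The oscillation condition is one way of ensuring this. Finite cotype is another.

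\vskip0.4cm
\noindent{\bf Theorem C.} Let $X_1,\dots,X_N$ be independent copies of an isotropic, $L$-subgaussian vector $X$ in $\R^n$. Let $T\subset\R^n$ be a convex body and put $k=\min\{N,k_T^*\}$.
\begin{enumerate}
\item With probability at least $1-2\exp(-c_1k)$ there is $I$ with $|I|\ge c_2k$ and
$$
c_3\frac{\ell_*(T)}{\sqrt{\log(en/k_T^*)}}\,B_2^I\subset\Gamma_IT\subset c_4\ell_*(T)B_2^I .
$$
The constants depend only on $L$.
\item If $(\R^n,h_T)$ has cotype $q\in[2,\infty)$ with constant $\kappa$, the same holds without the logarithmic factor, with constants depending only on $L,q,\kappa$.
\item If, in addition, the coordinates of $X$ are independent and centred and $N\le c(L,q,\kappa)k_T^*$, then the inclusions of part 2 hold for $I=\{1,\dots,N\}$ with probability at least $1-2\exp(-c'(L,q,\kappa)k_T^*)$.
\end{enumerate}

The logarithm in part 1 is optimal. The application to cotype in \cite{Men} requires $q=2$ and iid coordinates, and produces a cube. Part 3 answers the question at the end of \cite{Men}, namely whether one subgaussian matrix reaches the dimension $k_T^*$ in a space of cotype 2, rather than the dimension $k_T^*/\log^2n$ obtained in \cite{MTJ}.

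Along the way we prove that every isotropic, $L$-subgaussian $X$ satisfies
\begin{equation}\label{eq:reverse}
\E h_T(X)\ge\frac{c\,\ell_*(T)}{L^2\sqrt{\log(en/k_T^*)}}
\qquad\text{and}\qquad
\E h_T(X)\ge\frac{c\,\ell_*(T)}{L^2q\sqrt\kappa},
\end{equation}
the latter under the cotype assumption. A log-concave counterpart of the first inequality goes back to Bizeul and Klartag (see the account in \cite{Bra}). The second extends the Maurey--Pisier comparison of Rademacher and gaussian averages (see \cite{LT}) to dependent coordinates. We have not tried to optimize the dependence on $L$, $\delta$, $q$ or $\kappa$.

\vskip0.3cm
We close with some notation. The letters $c,C,c_1,\dots$ denote positive constants, which are absolute unless stated otherwise. We write $A\lesssim_LB$ if $A\le C(L)B$, and $A\sim B$ for a two-sided estimate. Schatten norms are denoted by $\|\cdot\|_{S_p}$ and the operator norm by $\|\cdot\|$. Matrices are paired by $\inr{A,B}=\tr A^\top B$, and $s'$ is the exponent conjugate to $s$. The $\eps_i$ are independent random signs. Cotype $q$ with constant $\kappa$ means that $(\sum\|x_i\|^q)^{1/q}\le\kappa(\E\|\sum\eps_ix_i\|^2)^{1/2}$ for all finite families $(x_i)$. We use freely that $k_T^*\ge2/\pi$, and hence that $\E h_T^2(G)\le\ell_*^2(T)+d_T^2\le3\ell_*^2(T)$.

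\section{Remarks on the Euclidean inclusion}\label{sec:remarks}

An orthonormal basis $f_1,\dots,f_n$ of the span of a compact, finite dimensional class identifies the class with a convex body $T\subset\R^n$, and a sample point $\omega$ with the isotropic vector $(f_j(\omega))_{j\le n}$. Multiplying the sample vectors by independent signs only reflects $V$ in coordinate hyperplanes. We may therefore assume that they are symmetric. In the same way,
$$
e_L(T)=\inf\{\|h_T(Z)\|_{L_2}: Z\text{ is symmetric, isotropic and $L$-subgaussian}\}.
$$
The choice $Z=G$ shows that $e_L(T)\le2\ell_*(T)$, and clearly $e_L(T)\ge d_T$.

Comparing support functions gives
\begin{equation}\label{eq:sep}
rB_2^I\subset\Gamma_IT\quad\Longleftrightarrow\quad h_T\Big(\sum_{i\in I}a_iX_i\Big)\ge r|a|\ \text{ for all }a\in\R^I.
\end{equation}
In particular, $h_T(X_i)\ge r$ is necessary for each $i\in I$, which explains the role of the envelope. It also shows that passing to a subset $I$ is unavoidable in general, since an isotropic subgaussian vector can vanish with probability $1/2$.

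The argument has two independent parts. First, a lower bound on the envelope of \emph{every} copy implies, by duality, that $T$ contains a large ellipsoid up to an error of small gaussian width. For an ellipsoid, \eqref{eq:sep} is a restricted invertibility statement. Second, we bound the envelope by coupling $Z$ with a gaussian vector and testing $Z$ against a smoothed version of the point of $T$ at which the gaussian supremum is attained.

\section{A few facts on subgaussian vectors and gaussian chaos}

A symmetric, isotropic, $L$-subgaussian vector satisfies
\begin{equation}\label{eq:mgf}
\E\exp\inr{Z,t}\le\exp(L^2|t|^2/2)\qquad\text{for all }t\in\R^n.
\end{equation}
Conversely, \eqref{eq:mgf} implies that $\E Z=0$, $\Cov Z\le L^2\Id$ and $\|\inr{Z,t}\|_{\psi_2}\le2L|t|$. We need van Handel's strengthening of Talagrand's comparison theorem \cite{vH}; other proofs are in \cite{ST,KC}.

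\begin{Theorem}\label{thm:vH}
There is an absolute constant $C_0\ge1$ such that every $Z$ satisfying \eqref{eq:mgf} can be coupled with a standard gaussian vector $G$ so that $Z=C_0L\,\E(G|Z)$. In particular, $\E ZG^\top=\Cov(Z)/(C_0L)$.
\end{Theorem}

Denote mutual information by $\cI$. The next estimate is due to Khribch and Ch\'erief-Abdellatif \cite[Corollary 2]{KC}, who obtain the constant $\sqrt2$; see also \cite{AAV}. We include a short proof with a worse constant.

\begin{Lemma}\label{lem:info}
Let $Z$ satisfy \eqref{eq:mgf}, let $R$ be a square integrable vector in $\R^n$ defined on the same space, and let $G'$ be an independent standard gaussian vector. Then
$$
|\E\inr{R,Z}|\le18L\int_0^\infty\cI(R;R+vG')\,dv .
$$
\end{Lemma}

\proof By \eqref{eq:mgf} and the Donsker--Varadhan inequality, $\E|\E(Z|Y)|^2\le2L^2\cI(Z;Y)$ for any $Y$. For $l\in\mathbb Z$ let $Y_l=R+2^{-l}G_l'$, with independent gaussian noises, and put $R_l=\E(R|Y_l)$ and $\cI_l=\cI(R;Y_l)$. The sequence $\cI_l$ is nondecreasing, and $\cI(Z;Y_l,Y_{l+1})\le2\cI_{l+1}$.

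By \cite{GSV}, $2\cI_l$ is the integral of the mean square error in estimating $R$, over the signal-to-noise ratios in $[0,4^l]$. That error is nonincreasing, so $\E|R-R_l|^2\le2\cdot4^{-l}\cI_l$. By Cauchy--Schwarz,
$$
|\E\inr{R_{l+1}-R_l,Z}|\le9L\,2^{-l-1}\cI_{l+1}.
$$
As $l\to\infty$, $R_l\to R$ in $L_2$. As $l\to-\infty$, $\cI_l\to0$ and so $\E\inr{R_l,Z}\to0$. Summing over $l$ proves the claim.
\endproof

Every $f\in L_2$ of gaussian space has a Hermite expansion $f=\sum_{j\ge0}f_j$, and
$$
\cN_\rho f(x):=\E f(\rho x+\sqrt{1-\rho^2}\,G)=\sum_j\rho^jf_j(x).
$$
We use two standard facts (see \cite{Jan}). First, $\E\inr{\nabla f_i,\nabla g_j}$ equals $j\,\E f_jg_j$ if $i=j$ and vanishes otherwise. Second, if $G,G'$ are jointly gaussian standard vectors with $\E GG'^\top=B$, then $\E(f_j(G)|G')$ belongs to the $j$-th chaos and has $L_2$ norm at most $\|B\|^j\|f_j\|_{L_2}$.

Let $\mathsf Qf=f_1$. For a finite dimensional normed space $E$, let $K(E)$ be the norm of $\mathsf Q$ on $E$-valued $L_2$. We need the classical estimate
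\begin{equation}\label{eq:Kconv}
K(S_{s'})=K(S_s)\le C\sqrt s\qquad(s\ge2).
\end{equation}
The equality is duality. For the inequality, $\mathsf Qf$ is a gaussian vector whose covariance is dominated by $\E f\otimes f$. By the central limit theorem, $\E\|\mathsf Qf\|^2\le\lim_p\E\|p^{-1/2}\sum_{i\le p}\eps_if(G_i)\|^2$, and $S_s$ has type 2 with constant $C\sqrt s$ \cite{TJ}.

Finally, let $G_1,\dots,G_j$ be independent standard gaussian vectors, let $G=j^{-1/2}\sum_iG_i$, and let $\mathsf Q_i$ act in the variable $G_i$. Then
\begin{equation}\label{eq:decouple}
f_j(G)=\frac{j^j}{j!}\,\E\big(\mathsf Q_1\cdots\mathsf Q_j[f(G)]\ \big|\ G\big).
\end{equation}
By density, it suffices to check this for $f(x)=\exp(\inr{\xi,x}-|\xi|^2/2)$. In that case $\mathsf Q_1\cdots\mathsf Q_j[f(G)]=j^{-j/2}\prod_i\inr{\xi,G_i}$. Moreover,
$$
\E\Big(\prod_ie^{u_i\inr{\xi,G_i}-u_i^2|\xi|^2/2}\ \Big|\ G\Big)=\sum_{l\ge0}\Big(j^{-1/2}\sum_iu_i\Big)^lf_l(G),
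$$
and \eqref{eq:decouple} follows by comparing the coefficients of $u_1\cdots u_j$.

\section{A subgaussian Dvoretzky theorem}

\subsection{The upper estimate}

The outer inclusion is a known consequence of chaining; see \cite[Lemma 4.4]{Men}.

\begin{Lemma}\label{lem:upper}
If $F$ is $L$-subgaussian, then with probability at least $1-2\exp(-c(L)N)$,
$$
\sup_{f\in F}\Big(\sum_{i=1}^Nf^2(X_i)\Big)^{1/2}\le C(L)\big(\ell_*(F)+d_F\sqrt N\big).
$$
\end{Lemma}

For isotropic vectors and a bounded symmetric set $S\subset\R^n$, this says that $h_S(\sum a_iX_i)\le C(L)(\ell_*(S)+d_S\sqrt N)|a|$ for all $a\in\R^N$.

\subsection{The lower estimate}

\subsubsection*{From envelopes to ellipsoids}

Write $Y\preceq Z$ if $\E\psi(Y)\le\E\psi(Z)$ for every convex $\psi$. For $\lambda\ge1$, let $\mathcal S_\lambda$ be the family of symmetric vectors $Z$ that satisfy \eqref{eq:mgf} with constant $\lambda$ and have $\Cov Z\ge\Id$. The first lemma allows us to use $\mathcal S_\lambda$ in place of the isotropic vectors.

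\begin{Lemma}\label{lem:iso}
For every $Z\in\mathcal S_\lambda$ there is a symmetric isotropic $Z'\preceq2C_0^2\lambda^3Z$.
\end{Lemma}

\proof Let $\mathcal C$ be the set of covariance matrices of symmetric vectors $Y\preceq Z$. It is convex. It is also compact, because the corresponding laws form a weakly closed set with bounded fourth moments. Put $\rho^2=1/(2C_0^4\lambda^6)$. We have to show that $(\rho^2/2)\Id\in\mathcal C$.

Let $M=M_+-M_-$ be a symmetric matrix, and let $P$ be the orthogonal projection onto the range of $M_+$. Couple $Z$ with $G$ by Theorem \ref{thm:vH}. Set $B=\rho C_0\lambda(\Cov Z)^{-1}P$, so that $\|B\|\le\rho C_0\lambda\le1$. With an independent standard gaussian vector $G''$, define
$$
G'=B^\top G+(\Id-B^\top B)^{1/2}G'',\qquad Y=\E(Z|G')=\E\big(\E(Z|G)\,|\,G'\big).
$$
Then $Y$ is centred, and its linear part is $(\E ZG'^\top)G'=\rho PG'$. The covariance of its remaining Hermite components is at most $\|B\|^4\lambda^2\Id\le(\rho^2/2)\Id$. Hence
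$$
\tr(M\Cov Y)\ge\rho^2\tr M_+-\tfrac12\rho^2\tr M_-\ge\tfrac12\rho^2\tr M .
$$
For an independent sign $\eps$ we have $\eps Y\preceq Z$, so $\Cov Y\in\mathcal C$. Thus no $M$ separates $(\rho^2/2)\Id$ from $\mathcal C$.
\endproof

\begin{Lemma}\label{lem:ellipsoid}
For every $0<\eta\le1/4$ there are $\Lambda\ge2$ and $0<c\le1$, depending only on $\eta$, with the following property. Let $T\subset\R^n$ be a convex body and $b=ce_\Lambda(T)$. There are a positive semidefinite matrix $A$ and a compact, convex, symmetric set $S$ such that
$$
AB_2^n\subset T+S,\quad b/2\le\|A\|_{S_2}\le b,\quad \|A\|\le2d_T,\quad \ell_*(S)\le\eta b,\quad d_S\le3d_T .
$$
\end{Lemma}

\proof Let $\lambda=C_1/\eta$, where $C_1$ is a large absolute constant. Put $\Lambda=4C_0^2\lambda^4$ and $c=1/(4C_0^2\lambda^3)$. By Lemma \ref{lem:iso}, no symmetric $Z$ satisfies all of the conditions
$$
\E h_T^2(Z)\le b^2,\qquad\Cov Z\ge\Id,\qquad\E\cosh\inr{Z,t}\le e^{\lambda^2|t|^2/2}\quad(t\ne0).
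$$
The last condition, imposed for the standard basis vectors, defines a weakly compact set of laws with uniformly integrable second moments. On that set every one of the conditions is closed. Hence they are already incompatible when $t$ is restricted to a finite set $t_1,\dots,t_p$.

Consider the tuples $(v_0,W,v_1,\dots,v_p)$, with $W$ a symmetric matrix, such that some symmetric, finitely supported $Z$ satisfies
$$
v_0\ge\E h_T^2(Z)-b^2,\qquad W\ge\Id-\Cov Z,\qquad v_i\ge\E\cosh\inr{Z,t_i}-e^{\lambda^2|t_i|^2/2}.
$$
They form a convex set that does not contain $0$. Therefore some nonzero functional $(a_0,M,a_1,\dots,a_p)$ is nonnegative on this set, and necessarily all $a_i\ge0$ and $M\ge0$. Put $\psi(x)=\sum_{i\ge1}a_i(\cosh\inr{x,t_i}-1)$. Taking $Z=\pm x$ gives
\begin{equation}\label{eq:lagrange}
\inr{Mx,x}\le a_0h_T^2(x)+\psi(x)+\tr M-a_0b^2-\E\psi(\lambda G).
\end{equation}
At $x=0$ this reads $\tr M\ge a_0b^2+\E\psi(\lambda G)$. Since the functional is nonzero, $\tr M>0$, and we normalize it so that $\tr M=b^2$. Then $a_0\le1$ and $\E\psi(\lambda G)\le b^2$.

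Let $g$ be the gauge of $\{\psi\le2b^2\}$, which is a symmetric convex neighbourhood of $0$. By Markov's inequality, $g(G)\le1/\lambda$ with probability at least $1/2$. The mean and the median of a gaussian seminorm are equivalent, so $\E g(G)\le C/\lambda$. By \eqref{eq:lagrange} and homogeneity, $\inr{Mx,x}\le h_T^2(x)+3b^2g^2(x)$ for all $x$. Let $A_0=M^{1/2}$, and let $S_0$ be the set with support function $\sqrt3\,bg$. If $C_1$ is large enough, then
$$
A_0B_2^n\subset T+S_0,\qquad\|A_0\|_{S_2}=b,\qquad\ell_*(S_0)\le\eta b .
$$

It remains to truncate. Let $P$ be the spectral projection of $A_0$ for the eigenvalues larger than $2d_T$. On its range $h_T(x)\le|A_0x|/2$, and so $|A_0x|\le2h_{S_0}(x)$ there. Thus
$$
\sqrt{2/\pi}\,\|A_0P\|_{S_2}\le\E|A_0PG|\le2\eta b\le b/2 .
$$
Now $A=A_0(\Id-P)$ and $S=S_0\cap3d_TB_2^n$ have all the required properties.
\endproof

We also use the restricted invertibility theorem of Bourgain and Tzafriri \cite{BT}. If $v_1,\dots,v_p$ are vectors in a Hilbert space with $|v_i|\ge s$ and $|\sum a_iv_i|\le u|a|$ for all $a$, then there is $I$ with $|I|\ge cps^2/u^2$ such that $|\sum_{i\in I}a_iv_i|\ge cs|a|$ for all $a\in\R^I$.

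\vskip0.3cm
\noindent{\bf Proof of Theorem B.} Identify $F$ with $T$ as in Section \ref{sec:remarks}, and apply Lemma \ref{lem:ellipsoid} with a value $\eta=\eta(L)$ that is chosen below. We use only the first $N_0=\min\{N,\lfloor\eta^2b^2/d_T^2\rfloor\}$ sample points. If $N_0=0$, then $k\lesssim_L1$ and the claim is vacuous for a small $c_1$. Otherwise $N_0\gtrsim_Lk$.

We have $\E|AX_i|^2=\|A\|_{S_2}^2$ and $\E|AX_i|^4\le2L^4\|A\|_{S_2}^4$. By the Paley--Zygmund inequality, $|AX_i|\ge b/3$ with probability at least $1/(8L^4)$. Combine a binomial estimate with Lemma \ref{lem:upper} for $AB_2^n$ and for $S$. With probability at least $1-2\exp(-c(L)N_0)$, at least $N_0/(16L^4)$ indices satisfy $|AX_i|\ge b/3$, and for every $a\in\R^{N_0}$,
$$
\Big|\sum a_iAX_i\Big|\le C(L)b|a|,\qquad h_S\Big(\sum a_iX_i\Big)\le C(L)\eta b|a| .
$$
By restricted invertibility, there is $I$ with $|I|\gtrsim_LN_0$ such that for all $a\in\R^I$,
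$$
h_T\Big(\sum_{i\in I}a_iX_i\Big)\ge\Big|\sum_{i\in I}a_iAX_i\Big|-h_S\Big(\sum_{i\in I}a_iX_i\Big)\ge\big(c(L)-C(L)\eta\big)b|a| .
$$
Neither $c(L)$ nor $C(L)$ depends on $\eta$. We choose $\eta=\min\{1/4,c(L)/(2C(L))\}$, and \eqref{eq:sep} gives the inner inclusion. The outer one follows from Lemma \ref{lem:upper}, since $d_T\sqrt{N_0}\le b\le2\ell_*(T)$.

For part 2, choose a copy with $\E h_T^2(Z)\le2e_L^2(T)$. By \eqref{eq:sep}, the event in question implies that $\sum_{i\le N}h_T^2(Z_i)\ge\gamma Nu^2e_L^2(T)$. Markov's inequality completes the proof.
\endproof

\begin{Corollary}\label{cor:transfer}
Let $F$ be $L$-subgaussian, let $\Lambda=\Lambda(L)$ be as in Theorem B, and let $a,\theta>0$. Suppose that a compact, finite dimensional class $F'\subset F$ satisfies $d_{F'}\le\theta d_F$ and $e_\Lambda(F')\ge a\theta\ell_*(F)$. Then the conclusion of Theorem A holds with inner radius $c_3\theta\ell_*(F)$, and with constants depending only on $L$ and $a$.
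\end{Corollary}

\proof We have $(e_\Lambda(F')/d_{F'})^2\ge a^2k_F^*$. Apply Theorem B to $F'$ and Lemma \ref{lem:upper} to $F$, both for the first $\min\{N,\lceil k_F^*\rceil\}$ sample points.
\endproof

\subsubsection*{A lower bound on the envelope}

For $1\le m\le n$ and a standard gaussian vector $G$ in $\R^m$, set
$$
\ell_m(T)=\max_U\E h_T(UG),\qquad\cB_m(T)=\{\E\tau(G)G^\top:\ \tau:\R^m\to T\text{ measurable}\},
$$
where $U$ ranges over the linear isometries $\R^m\to\R^n$. Thus $\ell_m(T)$ is the largest width of an $m$-dimensional orthogonal projection of $T$. The formula $\|B\|_{S_1}=\max_U\inr{U,B}$ and Bessel's inequality give
\begin{equation}\label{eq:Bm}
\|B\|_{S_1}\le\ell_m(T),\qquad\|B\|_{S_2}\le d_T\qquad\text{for all }B\in\cB_m(T).
\end{equation}

The device of transferring a subgaussian system to gaussian space and damping the higher chaoses appears in Pisier's work on Sidon systems \cite{PisS}. Here the higher chaoses are controlled through the subadditivity of mutual information.

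\begin{Theorem}\label{thm:envelope}
Let $E=(\R^{n\times m},\|\cdot\|_*)$ be a normed space and let $K,\beta\ge1$. Assume that $K(E)\le K$, that $\|\cdot\|_{S_1}\le\|\cdot\|_*$, and that $\|B\|_*\le\beta\ell_m(T)$ on $\cB_m(T)$. Put $\theta=1/(K\sqrt\beta)$ and $T'=T\cap\theta d_TB_2^n$. Then every isotropic, $L$-subgaussian $Z$ satisfies
$$
\min\big\{\E h_T(Z),\ \|h_{T'}(Z)\|_{L_2}\big\}\ge c\,\theta\,\ell_m(T)/L^2 .
$$
\end{Theorem}

\proof We may assume that $Z$ is symmetric. Let $U$ attain $\ell_m=\ell_m(T)$. Choose a measurable $t:\R^m\to T$ with $\inr{t(x),Ux}=h_T(Ux)$. Replacing it by $(t(x)-t(-x))/2$, we may assume that $t$ is odd, so that $t=t_1+t_3+t_5+\cdots$. Here $t_1(x)=Bx$, where $B=\E t(G)G^\top$ satisfies $\tr BU^\top=\ell_m$.

Couple $Z$ with a gaussian vector $\tilde G$ in $\R^n$ by Theorem \ref{thm:vH}, and put $G=U^\top\tilde G$. Then
\begin{equation}\label{eq:linear}
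\E\inr{t_1(G),Z}=\tr\big(BU^\top\E\tilde GZ^\top\big)=\frac{\ell_m}{C_0L}.
\end{equation}

Fix $j\ge3$. Enlarge the probability space so that $G=j^{-1/2}\sum_{i\le j}G_i$, where the $G_i$ are independent standard gaussian vectors and $(G_1,\dots,G_j)$ is conditionally independent of $Z$ given $G$. Let $\Pi=\mathsf Q_1\cdots\mathsf Q_j[t(G)]$. By \eqref{eq:decouple},
$$
|\E\inr{t_j(G),Z}|\le e^j|\E\inr{\Pi,Z}| .
$$
For each $i$ we have $\mathsf Q_i[t(G)]=B_iG_i$, where $B_i$ is a function of $(G_l)_{l\ne i}$ with values in $\cB_m(T)$. Hence $\Pi=A_iG_i$ with $A_i=(\prod_{l\ne i}\mathsf Q_l)B_i$. By Fubini's theorem each $\mathsf Q_l$ has norm at most $K$, and so
$$
\E\|A_i\|_{S_1}\le(\E\|A_i\|_*^2)^{1/2}\le K^{j-1}\beta\ell_m .
$$
Let $Y=\Pi+vG'$, with $G'$ an independent gaussian vector. By the chain rule and the independence of the $G_i$,
\begin{align*}
\cI(\Pi;Y)=\cI(G_1,\dots,G_j;Y)&\le\sum_i\cI\big(G_i;Y\,|\,(G_l)_{l\ne i}\big)\\
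&=\frac12\sum_i\E\log\det(\Id+v^{-2}A_i^\top A_i).
\end{align*}
Since $\int_0^\infty\log(1+s^2/v^2)\,dv=\pi s$ for $s\ge0$, Lemma \ref{lem:info} yields
\begin{equation}\label{eq:higher}
|\E\inr{t_j(G),Z}|\le CLe^j\sum_i\E\|A_i\|_{S_1}\le CLje^jK^{j-1}\beta\ell_m .
\end{equation}

Let $\rho=\eta\theta/L$ for a small absolute constant $\eta\le1/10$, and put $R=\cN_\rho t(G)$. We have $\rho K\le\eta$ and $(\rho K)^2\beta=\eta^2/L^2$. By \eqref{eq:linear} and \eqref{eq:higher},
$$
\E\inr{R,Z}\ge\rho\ell_m\Big(\frac1{C_0L}-CL\beta\sum_{j\ge3}je^j(\rho K)^{j-1}\Big)\ge\frac{\rho\ell_m}{L}\Big(\frac1{C_0}-C'\eta^2\Big)\ge\frac{\rho\ell_m}{2C_0L}.
$$
By convexity $R\in T$, which proves the bound on $\E h_T(Z)$. Moreover,
$$
\inr{R,Z}\le h_{T'}(Z)\Big(1+\frac{|R|}{\theta d_T}\Big),\qquad(\E|R|^2)^{1/2}\le\rho d_T\le\theta d_T .
$$
The bound on $\|h_{T'}(Z)\|_{L_2}$ follows by Cauchy--Schwarz.
\endproof

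\begin{Corollary}\label{cor:log}
For every convex body $T$ and every $m\le n$, Theorem \ref{thm:envelope} applies with $\theta\sim J^{-1/2}$, where $J=\log(emd_T^2/\ell_m^2(T))$.
\end{Corollary}

\proof Note that $J\ge1$. Let $s=2J$ and $\|B\|_*=m^{1/s}\|B\|_{S_{s'}}$, which dominates $\|B\|_{S_1}$. By \eqref{eq:Kconv} we may take $K=C\sqrt J$. For $B\in\cB_m(T)$, H\"older's inequality and \eqref{eq:Bm} give
$$
\|B\|_*\le m^{1/s}\ell_m(T)^{1-2/s}d_T^{2/s}\le2\ell_m(T),
$$
so we may take $\beta=2$.
\endproof

The case $m=n$ is the first inequality in \eqref{eq:reverse}. Together with Corollary \ref{cor:transfer}, applied to $F'=T'$, it proves part 1 of Theorem C.

\subsubsection*{Classes with a small gaussian oscillation}

The oscillation condition forces a fixed fraction of the width to be visible in a projection of low dimension. For the use of metric projections in the study of local widths, see \cite{PZ}.

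\begin{Lemma}\label{lem:projection}
Let $T\subset\R^n$ be a convex body, let $\ell=\ell_*(T)$, and assume that $\ell_*(T\cap rB_2^n)\le(1-\delta)\ell$. Then $\ell_m(T)\ge\delta^{3/2}\ell/16$ for $m=\min\{n,\lceil C\delta^{-5}\ell^2/r^2\rceil\}$.
\end{Lemma}

\proof We may assume that $m<n$. Let $\lambda=3\ell/(\delta r^2)$, and let $y(x)$ be the point of $\lambda T$ nearest to $x$. Then $\lambda h_T(x-y)=\inr{y,x-y}$. Put $h=h_{T\cap rB_2^n}$. Since $\inr{t,x}\le h(x)\max\{1,|t|/r\}$ for $t\in T$,
$$
h_T(x-y(x))+\frac{|y(x)|^2}{2\lambda}=\max_{t\in T}\Big(\inr{t,x}-\frac\lambda2|t|^2\Big)\le h(x)+\frac{h^2(x)}{2\lambda r^2}.
$$
Taking expectations,
\begin{equation}\label{eq:shift}
\E h_T(G-y(G))\le(1-\delta/2)\ell,\qquad\E|y(G)|^2\le6\ell^2/(\delta r^2).
\end{equation}

Let $t=\nabla h_T$, which is defined almost everywhere, is odd, and takes values in $T$. Set
$$
\Psi(u)=\E\inr{\cN_ut(G),y(G)}=\sum_ju^j\E\inr{t_j,y_j}.
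$$
Then $\Psi(0)=0$, and $\Psi(1)=\ell-\E\inr{t(G),G-y(G)}\ge\delta\ell/2$ by \eqref{eq:shift}. For $0<u<1$, the Hermite expansion shows that $\Psi'(u)=\E\inr{H_u(G),D_u(G)}$, where
$$
H_u=u^{-1/2}\nabla\cN_{\sqrt u}\,t,\qquad D_u=u^{-1/2}\nabla\cN_{\sqrt u}\,y .
$$
Both $t$ and $y$ are gradients of convex functions, and $y$ is $1$-Lipschitz. Hence $H_u\ge0$ and $0\le D_u\le\Id$. Integration by parts gives $\E\tr H_u=\E\inr{t(G),G}=\ell$, so $\Psi'\le\ell$. It follows that $\Psi(1-\delta/4)\ge\delta\ell/4$, and so $\Psi'(u)\ge\delta\ell/4$ for some $u\le1-\delta/4$. Fix this $u$.

Since $ju^{j-1}\le1/(1-u)$, \eqref{eq:shift} gives
$$
\E\|D_u\|_{S_2}^2=\sum_jju^{j-1}\E|y_j|^2\le\frac{24\ell^2}{\delta^2r^2}.
$$
Also, $H_u(x)=(1-u)^{-1/2}\E\big[t(\sqrt u\,x+\sqrt{1-u}\,G)G^\top\big]$. Thus for every $x$ and every orthogonal projection $P$ of rank $m$,
$$
\tr H_u(x)\le2\ell/\sqrt\delta,\qquad\inr{H_u(x),P}\le2\ell_m(T)/\sqrt\delta .
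$$
If $P$ corresponds to the $m$ largest eigenvalues of $D_u(x)$, then $D_u(x)\le P+m^{-1/2}\|D_u(x)\|_{S_2}\Id$. Therefore
$$
\frac{\delta\ell}4\le\Psi'(u)\le\frac2{\sqrt\delta}\Big(\ell_m(T)+\frac{5\ell^2}{\delta r\sqrt m}\Big),
$$
and the claim follows from the choice of $m$.
\endproof

\noindent{\bf Proof of Theorem A.} Choose finitely many functions in $F$ whose absolutely convex hull has width at least $(1-\delta/2)\ell_*(F)$, and identify that hull with a body $T$. Then
$$
\ell_*(T\cap\alpha d_FB_2^n)\le(1-\delta)\ell_*(F)\le(1-\delta/2)\ell_*(T).
$$
By Lemma \ref{lem:projection}, $\ell_m(T)\gtrsim_\delta\ell_*(F)$ for some $m\lesssim_\delta k_F^*/\alpha^2$. For this $m$, the number $J$ in Corollary \ref{cor:log} satisfies $J\lesssim_\delta\log(2/\alpha)$. So there is $\theta\gtrsim_\delta1/\sqrt{\log(2/\alpha)}$ such that $T'=T\cap\theta d_TB_2^n$ satisfies
$$
d_{T'}\le\theta d_F,\qquad e_{\Lambda(L)}(T')\gtrsim_{L,\delta}\theta\ell_*(F).
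$$
Corollary \ref{cor:transfer} completes the proof.
\endproof

\subsubsection*{Spaces with finite cotype}

Under a cotype assumption, Theorem \ref{thm:envelope} applies to a weighted Schatten norm whose exponent does not depend on the dimension. The weight is found by Pisier's change of density argument \cite{PisF}, which we give in the form we need.

\begin{Lemma}\label{lem:cotype}
If $(\R^n,h_T)$ has cotype $q$ with constant $\kappa$, then Theorem \ref{thm:envelope} applies with $m=n$, $K=C\sqrt q$ and $\beta=Cq\kappa$.
\end{Lemma}

\proof Let $\ell=\ell_*(T)$, and let $\nu(u)=\E h_T(uG)$ for $n\times n$ matrices $u$. Let $\Theta$ be the supremum of $(\sum\nu(u_i)^q)^{1/q}$ over finite families with $\sum u_iu_i^\top\le\Id$. For such a family and independent $G_i$, the vector $\sum u_iG_i$ has covariance at most $\Id$. Hence
$$
\Big(\sum\nu(u_i)^q\Big)^{1/q}\le\E\Big(\sum h_T^q(u_iG_i)\Big)^{1/q}\le\kappa\Big\|h_T\Big(\sum u_iG_i\Big)\Big\|_{L_2}\le2\kappa\ell ,
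$$
so $\Theta\le2\kappa\ell$.

Take a family whose value is at least $(1-\eta)\Theta$. The seminorm $g(w)=\Theta^{-1}(\sum\nu(wu_i)^q)^{1/q}$ satisfies $g(w)\le\|w\|$ and $g(\Id)\ge1-\eta$. By the Hahn--Banach theorem there is a matrix $W$ with $|\inr{W,\cdot}|\le g$ and $\tr W\ge1-\eta$. In particular, $\|W\|_{S_1}\le1$. If $\|u\|\le1$ and $w=(\Id-uu^\top)^{1/2}$, then $u$ and the matrices $wu_i$ together form an admissible family. Therefore
$$
\nu(u)^q\le\Theta^q\big(1-|\inr{W,w}|^q\big).
$$
Let $\eta\to0$ and pass to a limit point $W$. The inequality persists, and $\tr W=\|W\|_{S_1}=1$, so $W$ is positive semidefinite. Since $w\ge\Id-uu^\top$, we get $\nu(u)^q\le q\Theta^q\tr(Wuu^\top)$. Replace $W$ by $(W+\Id/n)/2$, which is invertible and has trace $1$. By homogeneity, with $\gamma=2/q$ and $a=4\kappa\ell$, every $B\in\cB_n(T)$ and every $u$ satisfy
\begin{equation}\label{eq:density}
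\inr{B,u}\le\nu(u)\le a\|u\|^{1-\gamma}\|W^{1/2}u\|_{S_2}^\gamma .
\end{equation}

Let $s=2q$ and $\|B\|_*=\|W^{-1/s}B\|_{S_{s'}}$. This space is isometric to $S_{s'}$, so \eqref{eq:Kconv} gives the value of $K$. By H\"older's inequality, and by the three lines theorem applied to $z\mapsto W^{-z/2}B$,
\begin{equation}\label{eq:three}
\|B\|_{S_1}\le\|B\|_*\le\|B\|_{S_1}^{1-\gamma/2}\|W^{-1/2}B\|_{S_2}^{\gamma/2}\le\|W^{-1/2}B\|_{S_2}.
\end{equation}

Fix $B\in\cB_n(T)$. For each integer $l\ge0$, the right-hand side of \eqref{eq:density} is at most $a\max\{2^{-l\gamma}\|u\|,2^{l(1-\gamma)}\|W^{1/2}u\|_{S_2}\}$. By duality, there is $B_l$ with
$$
\|B-B_l\|_{S_1}\le a2^{-l\gamma},\qquad\|W^{-1/2}B_l\|_{S_2}\le a2^{l(1-\gamma)}.
$$
By \eqref{eq:three}, $\|B_0\|_*\le a$ and $\|B_{l+1}-B_l\|_*\le3a2^{-l/q}$. Since $B_l\to B$, summation gives $\|B\|_*\le Cq\kappa\ell$.
\endproof

This proves the second inequality in \eqref{eq:reverse}. By Corollary \ref{cor:transfer}, it also proves part 2 of Theorem C.

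\subsubsection*{Independent coordinates and a single projection}

We use Talagrand's concentration inequality \cite{Tal}: a convex, $1$-Lipschitz function of independent variables with values in $[-1,1]$ deviates from its mean by more than $u$ with probability at most $2\exp(-cu^2)$.

\vskip0.3cm
\noindent{\bf Proof of Theorem C, part 3.} In this proof, constants depend on $L,q,\kappa$, and $\ell=\ell_*(T)$. Fix $a\in S^{N-1}$, let $Z=\sum a_iX_i$, and let $Z'$ be an independent copy of $Z$. Then $Z-Z'$ has the law of $(\eps_j\zeta_j)_{j\le n}$, where all the variables are independent, $\zeta_j\ge0$, $\E\zeta_j^2=2$ and $\E\zeta_j^4\le R^2$ for some $R=R(L)$. Put $\xi_j=\zeta_j\mathbf 1_{\{\zeta_j\le R\}}$. Then $\E\xi_j^2\ge1$, and so $\E\xi_j\ge1/R$.

The function $g(x)=\E_\eps h_T((\eps_jx_j)_j)$ is convex and $d_T$-Lipschitz. By Jensen's inequality, the contraction principle and \eqref{eq:reverse},
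$$
\E g(\xi)\ge R^{-1}\E h_T((\eps_j)_j)\ge4c_1\ell .
$$
Hence $g(\xi)\ge3c_1\ell$ outside an event of probability $2\exp(-ck_T^*)$.

Now condition on $\zeta$ and on the signs $\eps_j$ for which $\zeta_j>R$. As a function of the remaining signs, $h_T((\eps_j\zeta_j)_j)$ is convex and $Rd_T$-Lipschitz. Its mean is at least $g(\xi)$, because $h_T(v+w)+h_T(v-w)\ge2h_T(w)$. A second application of Talagrand's inequality gives
$$
\Pr\big(h_T(Z)\le c_1\ell\big)^2\le\Pr\big(h_T(Z-Z')\le2c_1\ell\big)\le4\exp(-ck_T^*).
$$

By Lemma \ref{lem:upper}, applied to $\lceil k_T^*\rceil\ge N$ rows, we have $h_T(\sum a_iX_i)\le C\ell|a|$ for all $a\in\R^N$ with probability at least $1-2\exp(-ck_T^*)$. The sphere $S^{N-1}$ has a $(c_1/2C)$-net with at most $\exp(C'N)$ points. If $N\le c'k_T^*$, a union bound over this net shows that with the required probability, $h_T(\sum a_iX_i)\ge c_1\ell/2$ on the whole sphere. The claim follows from \eqref{eq:sep}.
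\endproof

\subsubsection*{Products of $\ell_1$ balls and optimality}

Let $p\ge1$ and $s\ge2$ be integers. Let $T=(B_1^s)^p\subset\R^n$, where $n=ps$, and let $X$ be uniform on $\{-1,1\}^n$. Then $X$ is isotropic and $2$-subgaussian, and
$$
d_T=\sqrt p,\qquad\ell_*(T)\sim p\sqrt{\log s},\qquad k_T^*\sim p\log s .
$$
Since $\phi(\alpha d_T)\le\alpha d_T\sqrt n=\alpha p\sqrt s$, the condition $\phi(\alpha d_T)\le\ell_*(T)/4$ holds for $\alpha=1/(8\sqrt s)$.

Every sample satisfies $h_T(X_i)=p$ for all $i$. By \eqref{eq:sep}, for every nonempty $I$ the inradius of $\Gamma_IT$ is at most
$$
p\sim\frac{\ell_*(T)}{\sqrt{\log(2/\alpha)}}\sim\frac{\ell_*(T)}{\sqrt{\log(en/k_T^*)}} .
$$
On the other hand, a uniformly random vertex $t$ of $T$ satisfies $\E_t|\Gamma_It|^2=p|I|$. Hence $\Gamma_IT$ contains a vector of length $\gtrsim\ell_*(T)$ whenever $|I|\gtrsim k_T^*$. Since $p$ is arbitrary, the inner radius and the distortion in Theorem A and in part 1 of Theorem C are of optimal order, however large the critical dimension is.

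\end{document}
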